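\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\numberwithin{equation}{section}

\title{Pointwise Hodge--Riemann relations for Schur forms\\ in arbitrary rank}
\author{Claude}
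\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a Hermitian holomorphic vector bundle that is both Nakano positive
and dual Nakano positive. We show that its Schur forms of degree two satisfy the
pointwise Hodge--Riemann relations in bidegree $(1,1)$. In rank two this answers
a question of Z.~Chen. The statement fails for the Segre forms of every higher
degree. Under just one of the two positivity hypotheses it fails for every Schur
form of degree at least two, in every rank at least two. For each partition that
is not a staircase, we also construct a dual Nakano positive bundle whose Schur
class contains no Hodge--Riemann form at all.
\end{abstract}

\section{Introduction}

Let $E$ be an ample vector bundle on a projective manifold $X$ of dimension $n$,
and let $s_\mu$ be a Schur polynomial of degree $n-2$ that is nonzero in
$\operatorname{rk}E$ variables. Ross--Toma \cite{RT1} proved that the quadratic
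form
\[
\alpha\longmapsto\int_X\alpha^2\,s_\mu(E),\qquad \alpha\in H^{1,1}(X,\bbR),
\]
has signature $(1,h^{1,1}-1)$. When $E$ carries a positively curved metric, one
can ask whether the Schur \emph{form} has this property at each point of $X$.
The pointwise property is the one needed for analytic applications, such as the
Bogomolov inequalities of X.~Chen--Wentworth \cite{CW} and Pavel--Ross--Toma
\cite{PRT}.

The question has a substantial history. For products of K\"ahler forms the
pointwise relations are due to Alexandrov in bidegree $(1,1)$ and to Timorin
\cite{Tim} in general. Ross--Toma \cite{RT2} proved them in bidegree $(1,1)$ for
Schur polynomials in K\"ahler forms, that is, for diagonal curvature.
Dinh--Nguy\^en \cite{DN} asked whether they hold for the determinant of any
Griffiths positive matrix of $(1,1)$-forms. An example of Ross--Toma \cite{RT1}
rules this out in bidegree $(2,2)$. Recently Z.~Chen \cite{Chen} gave Nakano
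positive matrices of each size $k\geq2$ whose determinants fail in bidegree
$(1,n-k-1)$, and asked whether a $2\times2$ counterexample on $\bbC^4$ can be
both Nakano positive and dual Nakano positive. We show that it cannot, and we
decide the pointwise question under Nakano positivity for all Schur forms.

Our positive result comes from testing one $(1,1)$-form at a time. After
diagonalizing that form together with the trace of the curvature, one is left
with a $4\times4$ matrix. The two positivity hypotheses together show that the
curvature is a contraction, and this determines the signature of the matrix. The
negative results start from the curvature of the Grassmannian
$\mathrm{Gr}(2,4)$. Its tautological bundle is stable, but has negative
discriminant on one of the two families of planes.

\subsection{Summary of the main results}

\begin{nota}
A \emph{curvature matrix} of rank $r$ is a Hermitian $r\times r$ matrix $\Theta$
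of constant $(1,1)$-forms on $\bbC^n$. We call it \emph{doubly positive} if it
is both Nakano positive and dual Nakano positive. Its Schur forms $s_\mu(\Theta)$
are indexed by partitions with at most $r$ parts, so that $s_{(1^k)}=c_k$ is a
Chern form and $s_{(k)}$ is a Segre form. A real $(n-2,n-2)$-form $\Omega$ is
\emph{Hodge--Riemann} if the quadratic form $\alpha\mapsto\alpha^2\wedge\Omega$
on real $(1,1)$-forms has signature $(1,n^2-1)$ and is positive on positive
forms. It is \emph{Lefschetz} if this quadratic form is nondegenerate.
\end{nota}

\begin{thm}\label{thm:intro-positive}(see Theorem \ref{thm:degree-two})
Let $\Theta$ be a doubly positive curvature matrix of rank $r\geq2$ on $\bbC^n$,
with $n\geq4$. Let $\kappa_1,\dots,\kappa_{n-4}$ be positive $(1,1)$-forms, and
let $a,b\geq0$ be not both zero. Then
\[
\bigl(a\,c_2(\Theta)+b\,s_{(2)}(\Theta)\bigr)\wedge\kappa_1\wedge\dots\wedge\kappa_{n-4}
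\]
is Hodge--Riemann.
\end{thm}

The smallest case answers Chen's question.

\begin{cor}(see Corollary \ref{cor:chen})
The determinant of a doubly positive $2\times2$ curvature matrix on $\bbC^4$
belongs to the Hodge--Riemann cone of Dinh--Nguy\^en.
\end{cor}

Both the hypothesis and the degree in Theorem~\ref{thm:intro-positive} are
needed.

\begin{thm}\label{thm:intro-negative}(see Theorem \ref{thm:failure})
Let $r\geq2$.
\begin{enumerate}[(i)]
\item For every partition $\mu$ with at most $r$ parts and $|\mu|\geq2$, there
is a Nakano positive curvature matrix $\Theta$ of rank $r$ on $\bbC^{|\mu|+2}$
such that $s_\mu(\Theta)$ is not Lefschetz. There is also a dual Nakano positive
one.
\item If $\mu=(k)$ with $k\geq3$, then $\Theta$ can be taken doubly positive.
\end{enumerate}
\end{thm}

The case $\mu=(1^r)$ of (i) is due to Chen \cite{Chen}. If $r=1$ or $|\mu|\leq1$,
the Schur form is a power of a positive form and is Hodge--Riemann. So (i) gives
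a complete classification. All these curvature matrices occur for positively
curved bundles on projective space (Corollary~\ref{cor:projective-space}).

One might still hope to recover the theorem of Ross--Toma from a well-chosen
metric. This too is impossible. A \emph{staircase} is a partition of the form
$(m,m-1,\dots,1)$, with $m\geq0$.

\begin{thm}\label{thm:intro-class}(see Theorem \ref{thm:no-representative})
Let $\mu$ be a partition that is not a staircase. There are a projective
manifold $X$ of dimension $|\mu|+2$ and a dual Nakano positive bundle $E$ on $X$
such that the class $s_\mu(E)$ is nonzero and contains no closed form that is
Hodge--Riemann at every point.
\end{thm}

We do not decide whether the Chern forms $c_k$ of a doubly positive matrix are
Hodge--Riemann for $k\geq3$, nor whether Theorem~\ref{thm:intro-class} holds for
staircases with $m\geq2$.

\section{Notation and preliminaries}

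Throughout, $V$ is a complex vector space of dimension $n$, and forms on $V$ have
constant coefficients. We usually omit the wedge sign. Given coordinates
$z_1,\dots,z_n$, we put $\omega_j=i\,dz_j\,d\bar z_j$ and
$\vol=\omega_1\cdots\omega_n$. Real linear combinations of the $\omega_j$ are
called \emph{diagonal}. We shall often use the identity
\begin{equation}\label{eq:sign}
(i\,dz_j\,d\bar z_k)(i\,dz_k\,d\bar z_j)=-\omega_j\omega_k\qquad(j\neq k).
\end{equation}
For a complex matrix $M$ we write $\|M\|^2=\tr(MM^*)$.

\subsection{Curvature matrices}

A curvature matrix of rank $r$ on $V$ can be written as
\[
\Theta=i\sum_{j,k}R_{jk}\,dz_j\,d\bar z_k,\qquad
R_{jk}\in M_r(\bbC),\quad R_{kj}=R_{jk}^*.
\]

\begin{defn}
The matrix $\Theta$ is \emph{Nakano positive} (resp.\ \emph{semipositive}) if the
Hermitian block matrix $R=(R_{jk})_{j,k}$ of size $nr$ is positive definite
(resp.\ semidefinite). It is \emph{dual Nakano positive} (resp.\
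\emph{semipositive}) if the transpose $\Theta^T$, with block matrix
$(R_{jk}^T)_{j,k}$, is Nakano positive (resp.\ semipositive).
\end{defn}

These conditions do not depend on the coordinates, define convex cones, and are
preserved by restriction to a subspace of $V$. A Hermitian holomorphic bundle
with Chern curvature $F$ has, in a unitary frame $(e_a)$ at a point, the
curvature matrix $\Theta_{ab}=\frac{i}{2\pi}\langle Fe_a,e_b\rangle$. Applied to
this matrix, the definition gives the usual notions of positivity.

For a partition $\mu$ with at most $r$ parts, let $s_\mu(M)$ be the Schur
polynomial of the eigenvalues of $M\in M_r(\bbC)$. It is a polynomial in the
entries of $M$. The entries of $\Theta$ commute, so $s_\mu(\Theta)$ is defined.
It is a real form, and $s_\mu(\Theta^T)=s_\mu(\Theta)$. (Our partitions are the
transposes of those in \cite{RT1}.) In degree two,
\begin{equation}\label{eq:degree-two}
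c_2(\Theta)=\tfrac12\bigl((\tr\Theta)^2-\tr\Theta^2\bigr),\qquad
s_{(2)}(\Theta)=\tfrac12\bigl((\tr\Theta)^2+\tr\Theta^2\bigr).
\end{equation}

\subsection{Hodge--Riemann forms}

For a real $(n-2,n-2)$-form $\Omega$ and real $(1,1)$-forms $\alpha,\beta$,
define
\[
\alpha\beta\,\Omega=q_\Omega(\alpha,\beta)\vol,\qquad
q_\Omega(\alpha)=q_\Omega(\alpha,\alpha).
\]
For $j\neq k$, the number $q_\Omega(\omega_j,\omega_k)$ is the coefficient of
$\prod_{l\neq j,k}\omega_l$ in $\Omega$, while $q_\Omega(\omega_j)=0$. The kernel
of $q_\Omega$ consists of the forms $\alpha$ with $\alpha\Omega=0$. If $\Omega$
is Hodge--Riemann and $\kappa$ is positive, then $q_\Omega$ is negative definite
on the orthogonal complement of $\kappa$. The classical example is
$\Omega=\kappa^{n-2}$.

\begin{lem}\label{lem:complement}
Let $D=(d_{jk})$ be a real symmetric $4\times4$ matrix with zero diagonal and
positive off-diagonal entries. Let $D'$ have zero diagonal and entries
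$d'_{jk}=d_{lm}$, where $\{j,k,l,m\}=\{1,2,3,4\}$. Then $D$ and $D'$ have the
same signature.
\end{lem}

\begin{proof}
Define $t_j>0$ by $t_j^2=d_{kl}d_{km}d_{lm}/(d_{jk}d_{jl}d_{jm})$. Then
$t_j^2t_k^2=d_{lm}^2/d_{jk}^2$, so $d'_{jk}=t_jt_kd_{jk}$.
\end{proof}

\begin{lem}\label{lem:deformation}
Let $\Theta$ be a curvature matrix of rank $r$, let $\mu$ be a partition of $n-2$
with at most $r$ parts, and let $\kappa$ be a positive $(1,1)$-form. Suppose that
$q_{s_\mu(\Theta)}$ is positive definite on a plane. Then
$s_\mu(\Theta+t\kappa I)$ is not Lefschetz for some $t>0$.
\end{lem}

\begin{proof}
For small $t>0$ the quadratic form of $s_\mu(\Theta+t\kappa I)$ has at least two
positive eigenvalues. As $t\to\infty$,
\[
t^{2-n}s_\mu(\Theta+t\kappa I)\longrightarrow s_\mu(I)\,\kappa^{n-2},
\]
and $s_\mu(I)>0$. So for large $t$ there is exactly one positive eigenvalue. The
quadratic form must degenerate in between.
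\end{proof}

\section{Doubly positive curvature in degree two}

In this section $\Theta$ is doubly positive of rank $r\geq2$. Its trace is a
positive $(1,1)$-form.

\subsection{A Gram matrix}

The next lemma is the only place where the two hypotheses interact. Its first
step is the reduction criterion of quantum information theory \cite{HH}. The
inequality $g_{jk}\geq0$ is also known in matrix analysis; see \cite{KL}.

\begin{lem}\label{lem:gram}
Choose coordinates in which $\tr\Theta=\sum_j\omega_j$. Put $g_{jj}=1$ and
\[
g_{jk}=\tr(R_{jj}R_{kk})-\|R_{jk}\|^2\qquad(j\neq k).
\]
Then the real symmetric matrix $G=(g_{jk})$ is positive definite, and
$0<g_{jk}<1$ for $j\neq k$.
\end{lem}

\begin{proof}
For $1\leq a<b\leq r$ let $U_{ab}=E_{ab}-E_{ba}$, where the $E_{ab}$ are the
matrix units. Every $M\in M_r(\bbC)$ satisfies
\[
(\tr M)I-M=\sum_{a<b}U_{ab}M^TU_{ab}^*.
\]
Apply this to each block of $R$. Since $\tr R_{jk}=\delta_{jk}$, we get
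\[
I-R=\sum_{a<b}(1\otimes U_{ab})\,(R_{jk}^T)_{j,k}\,(1\otimes U_{ab})^*.
\]
The middle factor is positive definite by dual Nakano positivity, and the
$U_{ab}^*$ have no common kernel because $r\geq2$. Hence $I-R$ is positive
definite. So is $R$, and therefore so is $R-R^2$. Taking the trace of the $j$-th
diagonal block of $R-R^2$ gives
\[
\varepsilon_j:=1-\sum_{k=1}^n\|R_{jk}\|^2>0.
\]
For $x\in\bbR^n$ we now have
\[
\sum_{j,k}g_{jk}x_jx_k
=\Bigl\|\sum_jx_jR_{jj}\Bigr\|^2
+\sum_{j<k}\|R_{jk}\|^2(x_j-x_k)^2+\sum_j\varepsilon_jx_j^2.
\]
Thus $G$ is positive definite. In particular $g_{jk}<1$ for $j\neq k$.

The full transpose of $(R_{jk}^T)_{j,k}$ is $(R_{kj})_{j,k}$, which is therefore
positive definite. Take its principal submatrix on the indices $j,k$ and
conjugate by $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. This
shows that the second of the matrices
\[
\begin{pmatrix}R_{jj}&R_{jk}\\R_{kj}&R_{kk}\end{pmatrix},\qquad
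\begin{pmatrix}R_{kk}&-R_{jk}\\-R_{kj}&R_{jj}\end{pmatrix}
\]
is positive definite. The first is a principal submatrix of $R$. The trace of
their product is $2g_{jk}$, so $g_{jk}>0$.
\end{proof}

\subsection{The Hodge--Riemann relations}

By \eqref{eq:degree-two}, every nonzero nonnegative combination of $c_2(\Theta)$
and $s_{(2)}(\Theta)$ is a positive multiple of
\[
P_t(\Theta)=\tfrac12\bigl((\tr\Theta)^2+t\tr\Theta^2\bigr)
\]
for some $t\in[-1,1]$.

\begin{prop}\label{prop:four}
If $n=4$, then $P_t(\Theta)$ is Hodge--Riemann for every $t\in[-1,1]$.
\end{prop}

\begin{proof}
Write $q$ for the quadratic form of $P_t(\Theta)$, and put $\kappa=\tr\Theta$.
Let $\alpha$ be a real $(1,1)$-form. Choose coordinates in which
$\kappa=\sum_j\omega_j$ and $\alpha$ is diagonal. By \eqref{eq:sign}, the
coefficient of $\omega_j\omega_k$ in $\tr\Theta^2$ is $2g_{jk}$. Its coefficient
in $P_t(\Theta)$ is therefore
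\[
d_{jk}=1+tg_{jk}>0\qquad(j\neq k).
\]
Put $d_{jj}=0$ and $D=(d_{jk})$. The Gram matrix of $q$ on
$\omega_1,\dots,\omega_4$ is the matrix $D'$ of Lemma~\ref{lem:complement}. Its
off-diagonal entries are positive, so $q(\alpha)>0$ if $\alpha$ is positive. In
particular $q(\kappa)>0$.

We claim that $D$ is negative definite on the hyperplane $\sum_jx_j=0$.

\smallskip\noindent\textbf{The case $t\leq0$.}
Let $J$ be the matrix with all entries $1$. Then
\[
D=J-\bigl((1+t)I-tG\bigr).
\]
The matrix in parentheses is positive definite by Lemma~\ref{lem:gram}, and $J$
vanishes on the hyperplane.

\smallskip\noindent\textbf{The case $t\geq0$.}
Let $x\neq0$ lie in the hyperplane, and let $\Sigma$ be the sum of the positive
products $x_jx_k$ over ordered pairs $j\neq k$. Then $\Sigma\leq|x|^2$. Indeed,
if at most two coordinates have each sign, this follows from
$2x_jx_k\leq x_j^2+x_k^2$. If $x_1,x_2,x_3$, say, have the same sign, then
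$\Sigma\leq(x_1+x_2+x_3)^2=x_4^2$. By Lemma~\ref{lem:gram} there is $c<1$ with
$0\leq tg_{jk}\leq c$ for all $j\neq k$. Hence
\[
\sum_{j,k}d_{jk}x_jx_k=-|x|^2+t\sum_{j\neq k}g_{jk}x_jx_k
\leq-|x|^2+c\,\Sigma<0.
\]

This proves the claim. By Lemma~\ref{lem:complement}, $q$ has signature $(1,3)$
on the diagonal forms. These include $\kappa$ and $\alpha$. So if $\alpha\neq0$
and $q(\alpha,\kappa)=0$, then $q(\alpha)<0$. Since $\alpha$ was arbitrary, $q$
has signature $(1,15)$.
\end{proof}

We pass to higher dimension by the hyperplane induction of Alexandrov and
Timorin \cite{Tim}.

\begin{thm}\label{thm:degree-two}
Let $n\geq4$, let $t\in[-1,1]$, and let $\kappa_1,\dots,\kappa_{n-4}$ be positive
$(1,1)$-forms. Then $\Omega=P_t(\Theta)\kappa_1\cdots\kappa_{n-4}$ is
Hodge--Riemann.
\end{thm}

\begin{proof}
The case $n=4$ is Proposition~\ref{prop:four}. Let $n>4$, put
$\kappa=\kappa_{n-4}$, and write $\Omega=\Omega'\kappa$. Choose coordinates with
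$\kappa=\sum_j\omega_j$. By induction, the restriction of $\Omega'$ to
$H_j=\{z_j=0\}$ is Hodge--Riemann. If $q_j$ denotes its quadratic form, then
\begin{equation}\label{eq:hyperplanes}
q_\Omega(\alpha)=\sum_jq_j(\alpha|_{H_j}).
\end{equation}
In particular $q_\Omega$ is positive on positive forms.

Suppose that $\alpha\Omega=0$. Restriction to $H_j$ gives
$q_j(\alpha|_{H_j},\kappa|_{H_j})=0$. So $q_j(\alpha|_{H_j})\leq0$, with equality
only if $\alpha|_{H_j}=0$. The left side of \eqref{eq:hyperplanes} vanishes, so
$\alpha|_{H_j}=0$ for all $j$. Since $n\geq3$, this forces $\alpha=0$.

Thus $q_\Omega$ is nondegenerate for all choices of
$(\Theta,\kappa_1,\dots,\kappa_{n-4})$. These choices form a convex set, so the
signature is constant. For $\Theta=\kappa I$ and all $\kappa_j=\kappa$ we have
$\Omega=\frac12r(r+t)\kappa^{n-2}$, which is Hodge--Riemann.
\end{proof}

Fix a positive form $\kappa$ on $\bbC^4$. A real $(2,2)$-form lies in the
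\emph{Hodge--Riemann cone} of \cite{DN} if it can be joined to $\kappa^2$ by a
path of real $(2,2)$-forms $\Omega$ such that $\Omega\kappa^2\neq0$ and
multiplication by $\Omega$ is injective on $(p,q)$-forms for $p+q=2$.

\begin{cor}\label{cor:chen}
If $r=2$ and $n=4$, then $\det\Theta$ lies in the Hodge--Riemann cone.
\end{cor}

\begin{proof}
The segment from $\Theta$ to $\kappa I$ consists of doubly positive matrices, so
it suffices to check the conditions for $\Omega=\det\Theta$.
Proposition~\ref{prop:four} gives $\Omega\kappa^2>0$ and injectivity in bidegree
$(1,1)$. By conjugation, only bidegree $(2,0)$ remains. This is a case of the
positivity of Schur forms \cite{Fin}, and we verify it directly.

By Nakano positivity we can write $\Theta_{ab}=i\sum_m\xi_{am}\bar\xi_{bm}$,
where the pairs $(\xi_{1m},\xi_{2m})$ form a basis of $V^*\oplus V^*$. Expanding,
\[
\det\Theta=\tfrac12\sum_{m,m'}\zeta_{mm'}\bar\zeta_{mm'},\qquad
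\zeta_{mm'}=\xi_{1m}\xi_{2m'}+\xi_{1m'}\xi_{2m}.
\]
The $\zeta_{mm'}$ are the values on this basis of the polarization of the
quadratic map $(\xi,\xi')\mapsto\xi\wedge\xi'$. They therefore span the
$(2,0)$-forms. If $\beta$ is a nonzero $(2,0)$-form, then some
$\beta\zeta_{mm'}$ is nonzero, and so $\beta\bar\beta\det\Theta>0$.
\end{proof}

\section{Schur forms that are not Lefschetz}

We now prove Theorem~\ref{thm:intro-negative}. By Lemma~\ref{lem:deformation} it
is enough to find semipositive examples with two positive directions.

\begin{defn}
Let $\mu$ have at most $r$ parts. A \emph{witness} for $(\mu,r)$ is a Nakano
semipositive curvature matrix $\Theta$ of rank $r$ on $\bbC^{|\mu|+2}$ such that
$q_{s_\mu(\Theta)}$ is positive definite on a plane.
\end{defn}

We shall enlarge witnesses using the following observation. Let
$\widetilde\Omega$ be a real form on $V\oplus W$ of bidegree $(N-2,N-2)$, where
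$N=\dim V+\dim W$. Write its component of top degree in the variables of $W$ as
$\Omega\vol_W$, and call $\Omega$ the \emph{slice} of $\widetilde\Omega$. The
restriction of $q_{\widetilde\Omega}$ to forms pulled back from $V$ is
$q_\Omega$. So a positive plane for the slice is a positive plane for
$\widetilde\Omega$.

\subsection{Examples in rank two}

\begin{lem}\label{lem:base}
There are witnesses of rank $2$ for $\mu=(1,1)$, $(2)$ and $(2,1)$.
\end{lem}

\begin{proof}
Use coordinates $z_{as}$ on $\bbC^4$, with $a,s\in\{1,2\}$, and put
\[
\Theta_{ab}=i\sum_{s}dz_{as}\,d\bar z_{bs}.
\]
Its block matrix is a sum of two positive semidefinite matrices of rank one. Up
to transposition and scale, $\Theta$ is the curvature of the quotient bundle on
$\mathrm{Gr}(2,4)$. Put
\[
A=\omega_{11}\omega_{21}+\omega_{12}\omega_{22},\qquad
B=\omega_{11}\omega_{22}+\omega_{12}\omega_{21},\qquad
C_a=\omega_{a1}\omega_{a2}.
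\]
Write $\equiv$ for equality modulo the monomials that are not products of the
$\omega_{as}$. Such monomials do not affect the quadratic form on diagonal forms.
By \eqref{eq:sign},
\[
\Theta_{11}\Theta_{22}=A+B,\qquad
\Theta_{12}\Theta_{21}\equiv-A,\qquad
\Theta_{aa}^2=2C_a.
\]

First, $c_2(\Theta)\equiv2A+B$. On the two forms $\omega_{1s}+\omega_{2s}$ its
Gram matrix is $\left(\begin{smallmatrix}4&2\\2&4\end{smallmatrix}\right)$.

Next, $s_{(2)}(\Theta)=c_1(\Theta)^2-c_2(\Theta)\equiv B+2C_1+2C_2$. On the two
forms $\omega_{a1}+\omega_{a2}$ its Gram matrix is again
$\left(\begin{smallmatrix}4&2\\2&4\end{smallmatrix}\right)$.

Finally, let $\widetilde\Theta$ on $\bbC^4\oplus\bbC$ be obtained by adding
$i\,dw\,d\bar w$ to $\Theta_{11}$. In rank two $s_{(2,1)}=c_1c_2$, so the slice
of $s_{(2,1)}(\widetilde\Theta)$ is
\[
c_2(\Theta)+c_1(\Theta)\Theta_{22}\equiv3A+2B+2C_2.
\]
On the two forms $\omega_{1s}+2\omega_{2s}$ its Gram matrix is
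$\left(\begin{smallmatrix}12&10\\10&12\end{smallmatrix}\right)$. All three Gram
matrices are positive definite.
\end{proof}

\begin{lem}\label{lem:permanent}
There is a witness $\Theta$ for $((3),2)$ with $\Theta^T=\Theta$.
\end{lem}

\begin{proof}
Take the column vectors
\[
v_1=v_2=(1,\sqrt2)^T,\qquad v_3=v_4=(1,-\sqrt2)^T,\qquad v_5=(1,0)^T,
\]
and put $\Theta=\sum_jv_jv_j^T\omega_j$ on $\bbC^5$. It is symmetric and Nakano
semipositive. Let $\Gamma$ be the Gram matrix of the $v_j$. We have
\[
\sum_ks_{(k)}(\Theta)=\det(I-\Theta)^{-1}
=\det\bigl(I-\operatorname{diag}(\omega_1,\dots,\omega_5)\,\Gamma\bigr)^{-1}.
\]
By MacMahon's master theorem, the coefficient of $\prod_{j\in K}\omega_j$ is the
permanent of the principal submatrix $\Gamma_K$. Now
\[
\per\begin{pmatrix}3&3&1\\3&3&1\\1&1&1\end{pmatrix}=30,\qquad
\per\begin{pmatrix}3&-1&1\\-1&3&1\\1&1&1\end{pmatrix}=14.
\]
So the quadratic form $q$ of $s_{(3)}(\Theta)$ satisfies
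$q(\omega_1,\omega_2)=q(\omega_3,\omega_4)=30$, and $q(\omega_j,\omega_k)=14$ for
$j\in\{1,2\}$ and $k\in\{3,4\}$. On $\omega_1+\omega_2$ and $\omega_3+\omega_4$
its Gram matrix is
$\left(\begin{smallmatrix}60&56\\56&60\end{smallmatrix}\right)$, which is
positive definite.
\end{proof}

\subsection{Adding rows and columns}

\begin{lem}\label{lem:operations}
Suppose that $(\mu,r)$ has a witness. Then so do
\begin{enumerate}[(a)]
\item $(\mu,r+1)$;
\item $((m,\mu_1,\dots,\mu_r),r+1)$, for every $m\geq\mu_1$;
\item $((\mu_1+1,\dots,\mu_r+1),r)$;
\item $((k+1),r)$, if $\mu=(k)$.
\end{enumerate}
In (a) and (d), a symmetric witness yields a symmetric witness.
\end{lem}

\begin{proof}
Let $\Theta$ be a witness on $V$. Each new matrix below is visibly Nakano
semipositive.

(a) We have $s_\mu(\Theta\oplus0)=s_\mu(\Theta)$.

(b) Let $\eta$ be a positive form on $\bbC^m$, and consider $\Theta\oplus\eta$ on
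$V\oplus\bbC^m$. The branching rule gives
\[
s_{(m,\mu)}(\Theta\oplus\eta)=\sum_\nu s_\nu(\Theta)\,\eta^{m+|\mu|-|\nu|},
\]
summed over $m\geq\nu_1\geq\mu_1\geq\dots\geq\nu_r\geq\mu_r$. The exponent equals
$m$ only for $\nu=\mu$. So the slice is a positive multiple of $s_\mu(\Theta)$.

(c) On $V\oplus\bbC^r$ consider $\Theta+\Xi$, where
$\Xi_{ab}=i\,dw_a\,d\bar w_b$. Let $f$ be a polynomial on $M_r(\bbC)$, and write
$\partial_{ab}$ for the partial derivatives. For permutations $\sigma,\tau$ of
$\{1,\dots,r\}$ we have
\[
\prod_a\Xi_{\sigma(a)\tau(a)}
=\operatorname{sgn}(\sigma)\operatorname{sgn}(\tau)\vol_{\bbC^r}.
\]
By Taylor's formula, the slice of $f(\Theta+\Xi)$ is therefore
$(\det(\partial_{ab})f)(\Theta)$. Take $f=\det\cdot\,s_\mu$, which is the Schur
polynomial of $(\mu_1+1,\dots,\mu_r+1)$. The Capelli operator
$\det(M)\det(\partial_{ab})$ acts on the matrix coefficients of the polynomial
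representation of highest weight $\lambda$ by the scalar
$\prod_a(\lambda_a+r-a)$; see \cite{HU}. Hence the slice is
\[
\prod_{a=1}^r(\mu_a+r-a+1)\cdot s_\mu(\Theta).
\]

(d) On $V\oplus\bbC$ consider $\Theta+(i\,dw\,d\bar w)I$. The derivative of
$s_{(k+1)}(M+yI)$ at $y=0$ is $(k+r)s_{(k)}(M)$. So the slice is
$(k+r)s_{(k)}(\Theta)$.
\end{proof}

\begin{thm}\label{thm:failure}
Let $r\geq2$, and let $\mu$ have at most $r$ parts, with $|\mu|\geq2$. There is a
Nakano positive curvature matrix $\Theta$ of rank $r$ on $\bbC^{|\mu|+2}$, and
also a dual Nakano positive one, for which $s_\mu(\Theta)$ is not Lefschetz. If
$\mu=(k)$ with $k\geq3$, there is a doubly positive one.
\end{thm}

\begin{proof}
We first construct a witness, starting with $r=2$. Lemma~\ref{lem:base} and
Lemma~\ref{lem:operations}(d) give witnesses for $(1,1)$, $(2,1)$ and all $(k)$
with $k\geq2$. Every other partition with two parts is obtained from one of these
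by adding columns of height two, so (c) applies. A partition with $l\geq3$ parts
has a witness of rank $l$, by (b) applied repeatedly to its last two rows.
Finally, (a) raises the rank to $r$.

Let $\Theta_0$ be a witness, and let $\kappa$ be positive. By
Lemma~\ref{lem:deformation} there is $t>0$ such that the Schur form of
$\Theta=\Theta_0+t\kappa I$ is not Lefschetz. This matrix is Nakano positive. Its
transpose is dual Nakano positive and has the same Schur forms. If $\mu=(k)$ with
$k\geq3$, Lemmas~\ref{lem:permanent} and \ref{lem:operations} provide a symmetric
witness. Then $\Theta=\Theta^T$ is doubly positive.
\end{proof}

\section{Geometric corollaries}

In this section we return to vector bundles on compact manifolds. We first
realize the preceding examples on projective space. We then use
Hermitian--Einstein metrics in two directions: to deduce a Bogomolov inequality
from Theorem~\ref{thm:degree-two}, and to obstruct Hodge--Riemann representatives
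of Schur classes.

\subsection{Prescribing the curvature at a point}

\begin{cor}\label{cor:projective-space}
Each matrix $\Theta$ in Theorem~\ref{thm:failure} is the curvature at one point
of a metric on $\cO_{\bbP^n}(N)^{\oplus r}$, for some $N$, which has the same
positivity property at every point of $\bbP^n$.
\end{cor}

\begin{proof}
Let $x=[1:0:\dots:0]$. Choose a smooth metric $h_0$ on the trivial bundle of rank
$r$ with matrix $I-2\pi\sum R_{jk}z_j\bar z_k$ near $x$. Its curvature at $x$ is
$\Theta$, so it has the required positivity on a neighbourhood of $x$.

Consider the morphism given by $z_0^3$ and the cubic monomials of degree at least
two in $z_1,\dots,z_n$. It is an immersion away from $x$, and its differential
vanishes at $x$. It thus induces a metric $h_1$ on $\cO(3)$ whose curvature is
zero at $x$ and positive elsewhere. By compactness, $h_0\otimes h_1^{\otimes m}$
has the required properties for large $m$.
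\end{proof}

\subsection{A Bogomolov inequality}

For a bundle $F$ of rank $\rho$, write
$\Delta(F)=2\rho\,c_2(F)-(\rho-1)c_1(F)^2$. Given a class $\gamma$ of bidegree
$(n-1,n-1)$, we say that $F$ is \emph{$\gamma$-stable} if it is slope stable for
the degree $c_1(\cdot)\cdot\gamma$. The following version of L\"ubke's argument
\cite{Lub} is known \cite{CW,PRT}; we include the short proof.

\begin{lem}\label{lem:lubke}
Let $(X,\kappa)$ be a compact K\"ahler manifold of dimension $n$. Let $\Omega$ be
a closed real $(n-2,n-2)$-form that is Hodge--Riemann at every point. Then
$\kappa\Omega$ is strictly positive, and every $[\kappa\Omega]$-stable bundle $F$
satisfies $\int_X\Delta(F)\,\Omega\geq0$.
\end{lem}

\begin{proof}
Let $\xi$ be a nonzero $(1,0)$-form at a point, and put $\beta=i\xi\bar\xi$. Then
$q_\Omega(\beta)=0$, so $\beta$ is not orthogonal to $\kappa$. Since
$q_\Omega(\kappa+t\beta)>0$ for all $t\geq0$, we get $q_\Omega(\kappa,\beta)>0$.
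Thus $\kappa\Omega$ is strictly positive. It therefore equals
$\tilde\kappa^{n-1}$ for a Hermitian metric $\tilde\kappa$ \cite{Mic}, and
$\tilde\kappa^{n-1}$ is closed.

By the theorem of Li--Yau \cite{LY}, a bundle that is stable for such a metric
has a Hermitian metric whose trace-free curvature $\Psi$ satisfies
$\Psi\,\tilde\kappa^{n-1}=0$. In a unitary frame, the real and imaginary parts of
each entry $\Psi_{ab}$ are then $q_\Omega$-orthogonal to $\kappa$. The class
$\Delta(F)$ is represented by
\[
-\rho\tr\Psi^2
=-\rho\sum_{a,b}\bigl((\operatorname{Re}\Psi_{ab})^2+(\operatorname{Im}\Psi_{ab})^2\bigr).
\]
Its product with $\Omega$ is nonnegative at every point.
\end{proof}

\begin{cor}\label{cor:bogomolov}
Let $X$ be a compact K\"ahler manifold of dimension $n\geq4$, with K\"ahler
classes $\kappa_0,\dots,\kappa_{n-4}$. Let $E$ be a bundle of rank at least two
with a doubly positive metric. For $a,b\geq0$ not both zero, put
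\[
\eta=\bigl(a\,c_2(E)+b\,s_{(2)}(E)\bigr)\kappa_1\cdots\kappa_{n-4}.
\]
Then every $\kappa_0\eta$-stable bundle $F$ satisfies $\Delta(F)\cdot\eta\geq0$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:degree-two} with Lemma~\ref{lem:lubke}.
\end{proof}

\begin{rem}
The corollary applies to $E\otimes\det E$ whenever $E$ is Griffiths positive of
rank at least two. Indeed, Demailly--Skoda \cite{DS} proved that
$\Theta+(\tr\Theta)I$ is Nakano positive if $\Theta$ is Griffiths positive, and
Griffiths positivity is invariant under transposition.
\end{rem}

\subsection{Schur classes without Hodge--Riemann representatives}

Let $Z=\mathrm{Gr}(2,4)$, with tautological subbundle $\cS$, quotient bundle
$\cQ$, and $h=c_1(\cQ)=c_1(\cO_Z(1))$. Put $\sigma=c_2(\cQ)$ and
$\sigma'=c_2(\cS)$. Then $h^2=\sigma+\sigma'$, $\sigma^2=\sigma'^2=1$ and
$\sigma\sigma'=0$. Consequently
\begin{equation}\label{eq:grassmannian}
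s_{(1,1)}(\cQ)=s_{(2)}(\cS^*)=\sigma,\qquad
\Delta(\cS)\cdot\sigma=(3\sigma'-\sigma)\cdot\sigma=-1.
\end{equation}
We use the same letters for pullbacks to a product with $Z$.

\begin{lem}\label{lem:stability}
Let $X$ and $Y$ be projective manifolds, and let $f:X\to Z\times Y$ be finite and
surjective. Let $\gamma$ be a real curve class on $Z\times Y$ that is positive on
every nonzero effective divisor. Then $f^*\cS$ is $f^*\gamma$-stable.
\end{lem}

\begin{proof}
Let $m=\deg f$. The slope of $f^*\cS$ is $-\frac m2\,h\cdot\gamma$. It suffices to
bound the degree of a line bundle $L$ with a nonzero map $L\to f^*\cS$. Such a
map is a section of $L^{-1}\otimes\cO(1)$ on the projective bundle of rank one
quotients of $f^*\cS$. Take its norm along the finite flat map
$\bbP(f^*\cS)\to\bbP(\cS)$. The result is a nonzero section of
$(\Nm_fL)^{-1}\otimes\Sym^m\cS$ on $Z\times Y$.

Write $(\Nm_fL)^{-1}=\cO_Z(b)\boxtimes M$. By the K\"unneth formula,
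\[
H^0(Y,M)\neq0\qquad\text{and}\qquad H^0\bigl(Z,\Sym^m\cS\otimes\cO_Z(b)\bigr)\neq0.
\]
Since $\Sym^m\cS\otimes\cO_Z(b)\simeq\Sym^m\cS^*\otimes\cO_Z(b-m)$, the
Borel--Weil theorem gives $b\geq m$. Therefore
\[
c_1(L)\cdot f^*\gamma=c_1(\Nm_fL)\cdot\gamma
\leq-m\,h\cdot\gamma<-\tfrac m2\,h\cdot\gamma.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:no-representative}
Let $\mu$ be a partition that is not a staircase. There are a projective manifold
$X$ of dimension $|\mu|+2$ and a dual Nakano positive bundle $E$ on $X$ such that
$s_\mu(E)$ is nonzero and has no closed representative that is Hodge--Riemann at
every point.
\end{thm}

\begin{proof}
The staircases are exactly the partitions from which no domino can be removed.
Choose $\nu\subset\mu$ such that $\mu/\nu$ is a domino. Put $A=\cQ$ if the domino
is vertical, and $A=\cS^*$ if it is horizontal. By \eqref{eq:grassmannian},
$s_{\mu/\nu}(A)=\sigma$.

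By duality of Schubert classes, there are a projective manifold $Y$ of dimension
$|\nu|$ and a globally generated bundle $U$ on $Y$ with
\[
\int_Ys_\lambda(U)=\delta_{\lambda\nu}\qquad\text{whenever }|\lambda|=|\nu|.
\]
Namely, $Y$ is a resolution of a Schubert variety in a Grassmannian, and $U$ is
the pullback of the universal quotient bundle. The bundle $E_0=A\oplus U$ on
$Z\times Y$ is globally generated. From
$s_\mu(E_0)=\sum_\lambda s_{\mu/\lambda}(A)s_\lambda(U)$ and
\eqref{eq:grassmannian} we obtain
\[
\int_{Z\times Y}\Delta(\cS)\,s_\mu(E_0)=-1.
\]

Fix an ample line bundle $H$ on $Z\times Y$. Let $\eta$ be the rational class
obtained from $s_\mu(E_0)$ by adding $c_1(H)/N$ to each Chern root. Choose $N$ so
large that
\begin{equation}\label{eq:negative}
\Delta(\cS)\cdot\eta<0.
\end{equation}
By the covering lemma of Bloch--Gieseker \cite{BG}, there are a projective
manifold $X$, a finite surjective map $f:X\to Z\times Y$ and a line bundle $H'$
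with $f^*H\simeq H'^{\otimes N}$. Put $E=f^*E_0\otimes H'$. A quotient of a
trivial bundle is dual Nakano semipositive, and $H'$ is ample. So $E$ is dual
Nakano positive. Moreover $s_\mu(E)=f^*\eta$, which is nonzero by
\eqref{eq:negative}.

Suppose that $f^*\eta$ contains a closed form $\Omega$ that is Hodge--Riemann
everywhere. Choose a K\"ahler form $\kappa$ in $c_1(f^*H)$, and put
$\gamma=c_1(H)\eta$. By Lemma~\ref{lem:lubke}, the class $f^*\gamma$ contains the
strictly positive form $\kappa\Omega$. Hence $\gamma$ is positive on nonzero
effective divisors, and $f^*\cS$ is $f^*\gamma$-stable by
Lemma~\ref{lem:stability}. Lemma~\ref{lem:lubke} now gives
\[
(\deg f)\,\Delta(\cS)\cdot\eta=\int_X\Delta(f^*\cS)\,\Omega\geq0.
\]
This contradicts \eqref{eq:negative}.
\end{proof}

\begin{rem}
Pavel--Ross--Toma \cite{PRT} observe that a Hodge--Riemann class can lack a
Hodge--Riemann representative because it contains no positive form. That
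obstruction is absent here. The bundle $E$ is ample, so $s_\mu(E)$ satisfies the
Hodge--Riemann relations on $H^{1,1}(X,\bbR)$ by \cite{RT1}. It is dual Nakano
positive, so $s_\mu(E)$ contains a positive form by \cite{Fin}.
\end{rem}

\end{document}
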